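\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\cantor}{2^\N}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Pol}{\mathbf{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cl}{\operatorname{cl}}
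\newcommand{\cf}{\mathbf{1}}
\newcommand{\SSigma}{\boldsymbol{\Sigma}}
\newcommand{\PPi}{\boldsymbol{\Pi}}
\newcommand{\KK}[1]{\N\langle #1\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\up}{{\uparrow}}

\title{The structure of symbolically Borel sets\\ on represented spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A subset of a represented space is symbolically Borel if the set of its names is Borel. On countably-based spaces these are the usual Borel sets \cite{Brecht13}. Hoyrup \cite{Hoyrup17} showed that this fails on the space $\O(\N^\N)$ of open subsets of the Baire space. He asked what the symbolic $\SSigma^0_2$-subsets of that space look like, and whether some modified definition of Borel sets gives exactly the symbolically Borel ones.

We answer both questions. We prove that on every admissibly represented space, the symbolically Borel sets satisfy a local continuity condition, which we call stability. For every Polish space $X$, the symbolically Borel subsets of $\O(X)$ are exactly the stable sets of the Effros $\sigma$-algebra. On $\O(\N^\N)$ this holds level by level, and the symbolic $\SSigma^0_2$-sets are characterized by two conditions on convergent sequences. We also show that no level from the second on has a universal set, even with parameters in $\N^{\N^\N}$.

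The main tool is a lemma on Borel families of compact sets, proved by forcing with ordinal tags. It also implies that symbolically Borel sets are Borel on every admissibly represented Fr\'echet--Urysohn space.

\section{Introduction}

The complexity of a subset $A$ of a represented space can be measured in two ways. Its topological complexity says how $A$ is built from open sets. Its symbolic complexity is the complexity of the set of names of points of $A$, so it says how hard it is to test membership \cite{PaulyB15,CallardH20}. The two agree on countably-based spaces \cite{Brecht13}.

The first example of a symbolically Borel set that is not Borel was given in \cite{Hoyrup17}, on the space $\O(\Baire)$ of open subsets of $\Baire=\N^\N$. Later work located the disagreement more precisely. Callard and Hoyrup \cite{CallardH20} proved that on a coPolish space the two measures agree on the difference hierarchy exactly when the space is Fr\'echet--Urysohn. Hoyrup \cite{Hoyrup20} proved that they disagree on every Hausdorff space that is not Fr\'echet--Urysohn. He also proved that for Polish $X$, all symbolically Borel subsets of $\O(X)$ are Borel exactly when $X$ is $\sigma$-compact. He suggested that the cause is the gap between topological and sequential notions.

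These results do not say what the symbolically Borel sets are when they are not the Borel sets. Two questions about this were raised in \cite{Hoyrup17}: to describe the symbolic $\SSigma^0_2$-subsets of $\O(\Baire)$, and to find a definition of Borel sets on $\O(\Baire)$ that matches the symbolic one. It is observed there that adding the compact saturated sets as generators, as in \cite{NorbergV97}, gives too many sets.

We isolate the missing condition. A Borel set is locally constant in a weak sense: for each point $x$, membership is constant on the intersection of $\cl\{x\}$ with countably many neighborhoods of $x$. We call a set \emph{stable} if this holds with sequential neighborhoods in place of neighborhoods. Our first theorem is that symbolically Borel sets are stable, on every admissibly represented space. Our main theorem is that for every Polish space $X$, and more generally every analytic metrizable space, and every $A\subseteq\O(X)$,
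\[
A\text{ is symbolically Borel}\iff A\text{ is Effros Borel and stable}.
\]
The right-hand side only refers to the topology and the order of $\O(X)$. On $\O(\Baire)$ we refine this to each level of the hierarchy.

Two further theorems show the role of sequential neighborhoods. When they are all neighborhoods, that is, when the space is Fr\'echet--Urysohn, the symbolically Borel sets are Borel. This needs no separation axiom beyond $T_0$ and no definability assumption. On $\O(\Baire)$, in contrast, even the symbolic $\SSigma^0_2$-sets escape every $\SSigma^1_2$ system of codes. This rules out a definition in the classical style, by countable operations on a parametrized family of generators.

The proofs borrow two classical ideas. The proof of stability adapts Steel's forcing with tagged trees and its retagging argument \cite{Steel78}. Its prototype is the fact that no Borel set separates the well-founded trees from the trees with exactly one branch (see \cite[\S 35]{Kechris95}). The converse uses Baire category quantifiers, as in Vaught's transform \cite{Vaught74} and in the countably-based case \cite{Brecht13}. There the quantifier ranges over the names of a given point. Here it ranges over other points, obtained by perturbing the given one.

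Section \ref{sec_background} fixes notation. Section \ref{sec_stable} proves stability and Section \ref{sec_fu} treats Fr\'echet--Urysohn spaces. Section \ref{sec_open} contains the characterizations for spaces of open sets, and does not depend on Section \ref{sec_fu}. Section \ref{sec_param} contains the results on parametrizations.

\section{Background}\label{sec_background}

We refer to \cite{Schroder02,Pauly16} for represented spaces and to \cite{Kechris95} for descriptive set theory. We write $[u]$ for the cylinder of a finite word $u$, $\cl$ for closure and $\cf_A$ for the characteristic function of $A$.

\paragraph{Admissibility.}
A represented space is a set $X$ with a partial surjection $\delta:\subseteq\Baire\to X$, and carries the final topology of $\delta$. It is \defin{admissibly represented} if this topology is $T_0$ and every continuous map from a subspace of $\Baire$ to $X$ has the form $\delta\circ F$ with $F$ continuous. In particular, convergent sequences lift to convergent sequences of names. Every subspace of $X$ is separable.

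A set $W$ is a \defin{sequential neighborhood} of $x$ if every sequence converging to $x$ is eventually in $W$. A space is \defin{Fr\'echet--Urysohn} if each point in the closure of a set is a limit of a sequence from that set. Equivalently, all sequential neighborhoods are neighborhoods.

\paragraph{Symbolic classes.}
For a pointclass $\Gamma$, we write $A\in[\Gamma]$ if $\delta^{-1}(A)$ is the trace on $\dom(\delta)$ of a set in $\Gamma$. The set $A$ is \defin{symbolically Borel} if this holds for the class of Borel sets. The Borel subsets of $X$ are the members of the $\sigma$-algebra generated by the open sets, and they are always symbolically Borel.

We often use the following consequence of admissibility. If $Z$ is a subspace of a zero-dimensional Polish space, $h:Z\to X$ is continuous and $A\in[\SSigma^0_\alpha]$, then $h^{-1}(A)$ is $\SSigma^0_\alpha$ in $Z$.

\paragraph{Spaces of open sets.}
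Let $X$ be separable and metrizable, with a basis $(B_i)_{i\in\N}$ containing $\emptyset$. The space $\O(X)$ has the admissible representation $\delta(p)=\bigcup_nB_{p(n)}$, and its topology is the Scott topology. Thus $\cl\{O\}=\{O':O'\subseteq O\}$. A sequence $O_k$ converges to $O$ iff every point of $O$ has a neighborhood contained in almost all $O_k$.

A subset of $\O(X)$ is \defin{Effros Borel} if it belongs to the $\sigma$-algebra generated by the principal filters $\up U=\{O:U\subseteq O\}$, $U\in\O(X)$. The sets $\up B_i$ already generate it. By complementation, this is the usual Effros structure on closed sets.

\paragraph{Trees.}
Let $\Tr\subseteq 2^{\N^{<\N}}$ be the compact space of trees on $\N$, including the empty tree, and let $[T]$ be the set of infinite branches of $T$. On $\O(\Baire)$ we use the representation
\[
\delta(T)=\Baire\setminus[T].
\]
It is computably equivalent to the previous one. Indeed, an enumeration of cylinders gives the tree of words $\sigma$ such that no prefix of $\sigma$ is enumerated within $|\sigma|$ steps, and the other direction is immediate. The least name of $O$ is the pruned tree $T_O=\{\sigma:[\sigma]\nsubseteq O\}$.

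\paragraph{Two classical theorems.}
\emph{Hurewicz's theorem} states that an analytic metrizable space is either $\sigma$-compact or contains a closed copy of $\Baire$ (apply \cite[21.18]{Kechris95} in a metrizable compactification).

\emph{Montgomery's theorem} states that if $Y,Z$ are Polish and $E\subseteq Y\times Z$ is $\SSigma^0_\alpha$, then $\{y:E_y\text{ is non-meager}\}$ is $\SSigma^0_\alpha$ \cite[22.22]{Kechris95}.

\subsection{Compact sets as names}\label{sec_compact}

Let $(X,\delta)$ be admissibly represented and let $(N_i)_{i\in\N}$ list the images of the cylinders under $\delta$. By lifting convergent sequences, one gets the usual pseudobase property:
\begin{equation}\label{eq_pseudo}
\parbox{0.82\textwidth}{if $x_k\to x$ and $U\ni x$ is open, then some $N_i\subseteq U$ contains $x$ and almost all $x_k$.}
\end{equation}
Define $\nu:X\to\cantor$ by $\nu(x)(i)=1\iff x\in N_i$. This map need not be Borel. Say that $r\in\cantor$ \defin{tends to} $x$ if every open set containing $x$ contains some $N_i$ with $r(i)=1$.

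\begin{lemma}\label{lem_tends}
\begin{enumerate}
\item $\nu(y)$ tends to $x$ iff $x\in\cl\{y\}$.
\item The set of points to which a given $r$ tends is closed.
\item If $\nu(x_k)\to r$, then $x_k\to x$ iff $r$ tends to $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
In 3, $r(i)=1$ iff almost all $x_k$ belong to $N_i$, so the equivalence follows from \eqref{eq_pseudo}. Item 1 is the case of a constant sequence. For 2, an open set witnessing that $r$ does not tend to $x$ witnesses the same for all its points.
\end{proof}

Let $\K$ be the space of non-empty compact subsets of $\cantor$ with the Vietoris topology. It is compact, metrizable and zero-dimensional. Membership of $K$ in a clopen subset of $\K$ only depends on which cylinders of some fixed length meet $K$. Say that $K\in\K$ \defin{codes} $x$ if $\nu(x)\in K$ and every element of $K$ tends to $x$.

\begin{lemma}\label{lem_code}
If $A\subseteq X$ is symbolically Borel, then there is a Borel function $f:\K\to\{0,1\}$ such that $f(K)=\cf_A(x)$ whenever $K$ codes $x$.
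\end{lemma}
\begin{proof}
If $K$ codes $x$ and $y$, then each is in the closure of the other, so $x=y$. The partial map sending $K$ to the point it codes is continuous. Indeed, if $K$ codes a point of an open set $U$, then $K$ is contained in the open set $H=\{r:\exists i\,(r(i)=1\text{ and }N_i\subseteq U)\}$, and every point coded by a subset of $H$ is in $U$. By admissibility, the preimage of $A$ under this map is the trace of a Borel set.
\end{proof}

\section{Stability}\label{sec_stable}

\begin{definition}
A subset $A$ of a topological space is \defin{stable} if every point $x$ has sequential neighborhoods $W_0,W_1,\ldots$ such that $\cf_A$ is constant on
\[
\cl\{x\}\cap\bigcap_nW_n.
\]
\end{definition}

Open sets are stable and the stable sets form a $\sigma$-algebra, so Borel sets are stable. This induction is not available for symbolically Borel sets, because the sets of names occurring in the construction of $\delta^{-1}(A)$ may distinguish two names of the same point.

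\begin{theorem}\label{thm_stable}
In an admissibly represented space, every symbolically Borel set is stable.
\end{theorem}

\subsection{Hiding a point in a compact set}

The theorem rests on the next lemma. It says that a point sufficiently close to a set $Q$ can be surrounded by points of $Q$ in such a way that a given Borel function does not notice it. The set $Q$ is arbitrary.

\begin{lemma}\label{lem_hide}
Let $Q\subseteq\cantor$, let $q_0,q_1\in Q$, possibly equal, and let $f:\K\to\{0,1\}$ be Borel. There exist a non-empty compact set $K_0\subseteq Q$, an open set $V\supseteq\{q_0,q_1\}$ and a $G_\delta$-set $G\supseteq Q$ with the following property. For every $y\in(G\cap V)\setminus Q$ there is a compact set $K$ such that
\[
y\in K\subseteq Q\cup\{y\}\quad\text{and}\quad f(K)=f(K_0).
\]
\end{lemma}

\begin{proof}
The Borel subsets of $\K$ are generated from the clopen sets by countable unions and intersections. So we can fix a countable family $\FF$ of Borel sets containing $f^{-1}(0)$ and $f^{-1}(1)$, and give each member a \emph{rank}, which is a countable successor ordinal, so that the following holds. Each non-clopen member is given as the union or the intersection of a sequence of members of smaller rank, its \emph{components}. Let $\theta$ be a countable ordinal above all the ranks.

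\medskip\noindent\emph{Conditions.}
A \emph{cell} is a triple $(u,q,\xi)$, where $u$ is a binary word, $q\in[u]$ is the \emph{center} and $\xi\leq\theta$ is the \emph{tag}. We also view the cell as the set $[u]$. A \emph{condition} $c$ is a non-empty finite set of pairwise disjoint cells, and $|c|$ is their union. It is an \emph{$S$-condition} if its centers belong to $S$.

Write $d\leq c$, and say that $d$ extends $c$, if every center of $c$ is a center of $d$, and every cell $(v,r,\eta)$ of $d$ lies in a cell $(u,q,\xi)$ of $c$ with
\begin{equation}\label{eq_tag}
\eta=\xi\ \text{ if }r=q,\qquad \eta<\xi\ \text{ if }r\neq q.
\end{equation}
This relation is a partial order. Write $d\leq_\lambda c$ if the same holds, except that \eqref{eq_tag} is not required when both $\eta\geq\lambda$ and $\xi\geq\lambda$. Then $d\leq_\lambda c$ implies $d\leq_\mu c$ for $\mu\leq\lambda$. Also $d'\leq d\leq_\lambda c$ implies $d'\leq_\lambda c$, because old centers keep their tags in $d'$ and new centers get smaller ones.

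A \emph{chain} is a sequence $c_0\geq c_1\geq\cdots$, and its \emph{limit} is $\bigcap_n|c_n|\in\K$. The chain is \emph{fine} if the least length of a word of $c_n$ tends to infinity. The limit of a fine chain is exactly the set of centers occurring in it. Indeed, centers are never removed. Conversely, the tags of the successive cells containing a point of the limit are non-increasing, hence eventually constant. So their centers are eventually constant, and equal to that point.

\medskip\noindent\emph{Forcing.}
Give the set of $Q$-conditions the discrete topology. The chains of $Q$-conditions starting at $c$ form a completely metrizable space, in which the fine chains are a dense $G_\delta$-set. The limit is a Borel function of the chain, since it is the limit in $\K$ of the sets $|c_n|$. Say that $c$ \emph{forces} a Borel set $\B\subseteq\K$ if comeager many of these chains have their limit in $\B$.

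The limit does not depend on an initial segment of the chain. Hence the Baire category theorem and the Baire property of Borel sets give the following facts about $Q$-conditions.
\begin{itemize}
\item[(F1)] If $c$ forces $\B$, so does every extension of $c$.
\item[(F2)] If $c$ forces $\bigcup_n\B_n$, then some extension of $c$ forces some $\B_n$.
\item[(F3)] If $c$ forces $\B$, then some member of $\B$ is contained in $Q\cap|c|$ and meets every cell of $c$.
\end{itemize}

\noindent\emph{Choice of $K_0$, $V$ and $G$.}
Take a $Q$-condition in which $q_0$ and $q_1$ are centers with tag $\theta$. By (F2) it has an extension $c^*$ forcing one of the two sets $f^{-1}(0)$, $f^{-1}(1)$, which we call $\B^*$. By (F3), choose $K_0\in\B^*$ contained in $Q$. Let $V$ be the union of the cells of $c^*$ centered at $q_0$ and $q_1$. These cells have tag $\theta$.

A \emph{frame} $b$ is like a $Q$-condition, except that the center of one cell $[u]$ is left blank. For $q\in Q\cap[u]$, let $b[q]$ be the $Q$-condition obtained by using $q$ as that center. Call a pair $(b,\B)$ \emph{relevant} if $\B\in\FF$ is given as a union and every $b[q]$ forces $\B$.

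For a relevant pair and each $q\in Q\cap[u]$, use (F2) to choose $e_q\leq b[q]$ forcing a component of $\B$. As $q$ varies, the cells centered at $q$ of the conditions $e_q$ cover $Q\cap[u]$. Select countably many $q$ whose cells still cover this set. Let $G(b,\B)$ be the union of the selected cells and of $\cantor\setminus[u]$. It is an open set containing $Q$.

There are only countably many frames with centers in a given countable set. Closing off in $\omega$ steps, we find a countable set $Q_0\subseteq Q$ containing the centers of $c^*$ such that, for each relevant pair $(b,\B)$ with centers in $Q_0$, all the selected $e_q$ are $Q_0$-conditions. Let $G$ be the intersection of $\cl(Q)$ and of the sets $G(b,\B)$ for these countably many pairs.

\medskip\noindent\emph{Retagging.}
Fix $y\in(G\cap V)\setminus Q$. A \emph{$y$-condition} is a $(Q_0\cup\{y\})$-condition in which $y$ is a center with tag $\theta$. A $y$-condition $d$ \emph{secures} a set $\B\in\FF$ of rank $\lambda$ if $d\leq_\lambda c$ for some $Q$-condition $c$ forcing $\B$. In that case, every $y$-condition extending $d$ secures $\B$ as well. If $d$ secures an intersection, then it secures all its components.

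Some $y$-condition $d_0$ secures $\B^*$. To obtain it, replace the cell of $c^*$ containing $y$ by two disjoint subcells with tag $\theta$, one centered at the old center and one at $y$.

Suppose now that $d$ secures $\B$, that $\B$ has rank $\mu+1$, and that $c$ is a witness. Let $(u,y,\theta)$ be the cell of $y$ in $d$. Define a frame $b$ from $d$ by erasing the center $y$ and setting the tags as follows.
\begin{itemize}
\item Tags that are at most $\mu$ are unchanged.
\item A cell with tag above $\mu$ whose center is a center of $c$ gets the tag of that center in $c$.
\item Every other cell, including the blank one, gets the tag $\mu$.
\end{itemize}
Since $d\leq_{\mu+1}c$, a cell of $d$ with tag at most $\mu$ satisfies \eqref{eq_tag}, and a cell of $d$ with tag above $\mu$ lies in a cell of $c$ with tag above $\mu$. Moreover $[u]$ contains no center of $c$. Therefore $b[q]\leq c$ for all $q\in Q\cap[u]$, and by (F1) every $b[q]$ forces $\B$. We draw two consequences.

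\smallskip
(A) \emph{If $\B$ is clopen and the words of $d$ are long enough, then $\B$ contains every compact subset of $|d|$ meeting all the cells of $d$.}

As $y\in\cl(Q)$, there is some $q\in Q\cap[u]$. By (F3) applied to $b[q]$, one such compact set belongs to $\B$. If all the words of $d$ have length at least $m$, then all these compact sets meet the same cylinders of length $m$. This proves (A), with a length that only depends on $\B$.

\smallskip
(B) \emph{If $\B$ is given as a union, then some $y$-condition $d'\leq d$ secures a component of $\B$.}

The pair $(b,\B)$ is relevant and its centers are in $Q_0$, so $y\in G(b,\B)\cap[u]$. Hence there is a $Q_0$-condition $e=e_q\leq b[q]$ that forces a component of $\B$, and whose cell centered at $q$ contains $y$. That cell has tag $\mu$. Replace it by two disjoint subcells centered at $q$ and at $y$, and keep the other cells of $e$. Define $d'$ by tagging these cells as follows. A center of $d$ gets its tag in $d$. Any other center gets the tag $\min(\zeta,\mu)$, where $\zeta$ is its tag in $e$.

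We check that $d'\leq d$. The centers of $d$ are kept, with their tags. Consider a new center, with tag $\zeta$ in $e$, lying in a cell of $d$ with tag $\eta$. If $\eta>\mu$, then $\min(\zeta,\mu)<\eta$. If $\eta\leq\mu$, then that cell is also a cell of $b[q]$, so $\zeta<\eta$.

We check that $d'\leq_\mu e$. For each center of $e$, its tags in $e$ and in $d'$ are equal or are both at least $\mu$. The only other center is $y$, which has tag $\theta$ and lies in a cell of $e$ with tag $\mu$. The components of $\B$ have rank at most $\mu$, so (B) follows.

\medskip\noindent\emph{Construction of $K$.}
List the unions of $\FF$ so that each occurs infinitely often. Build a fine chain $d_0\geq d_1\geq\cdots$ of $y$-conditions as follows. At step $i$, apply (B) to the $i$th union if $d_i$ secures it, and then shrink every cell around its center. The limit $K$ of this chain is the set of its centers, so $y\in K\subseteq Q\cup\{y\}$.

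By induction on the rank, $K$ belongs to every set secured by some $d_i$. For clopen sets this is (A), applied to a late enough condition. For intersections it is immediate, and for unions it holds by construction. In particular $K\in\B^*$, so $f(K)=f(K_0)$.
\end{proof}

\subsection{Proof of stability}

\begin{proof}[Proof of Theorem \ref{thm_stable}]
Let $A$ be symbolically Borel, let $f$ be given by Lemma \ref{lem_code}, and fix $x$. Let $Q$ be the set of all $r\in\cantor$ that tend to $x$, and let $f'(K)=f(K\cup\{\nu(x)\})$. If $K\subseteq Q$, then $K\cup\{\nu(x)\}$ codes $x$, so $f'(K)=\cf_A(x)$.

For each $q\in Q$, apply Lemma \ref{lem_hide} to $f'$ with $q_0=q_1=q$, obtaining $V_q$ and $G_q$. Choose a countable set $D\subseteq Q$ such that the sets $V_q$, $q\in D$, cover $Q$. Write
\[
\bigcup_{q\in D}V_q\ \cap\ \bigcap_{q\in D}G_q=\bigcap_nH_n,
\]
where each $H_n$ is open and contains $Q$. Put $W_n=\nu^{-1}(H_n)$.

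Each $W_n$ is a sequential neighborhood of $x$. Otherwise, by compactness, there would be a sequence $x_k\to x$ with $\nu(x_k)\to r\notin H_n$. But then $r\in Q$ by Lemma \ref{lem_tends}.

Let $y\neq x$ belong to $\cl\{x\}\cap\bigcap_nW_n$. The space is $T_0$, so $x\notin\cl\{y\}$, which means that $\nu(y)\notin Q$. Lemma \ref{lem_hide} gives a compact set $K$ with $\nu(y)\in K\subseteq Q\cup\{\nu(y)\}$ and $f'(K)=\cf_A(x)$. Every element of $Q$ tends to $y$, because $y\in\cl\{x\}$. So $K\cup\{\nu(x)\}$ codes $y$, and $\cf_A(y)=f'(K)=\cf_A(x)$.
\end{proof}

\section{Fr\'echet--Urysohn spaces}\label{sec_fu}

We now show that a symbolically Borel set can fail to be Borel only if some sequential neighborhood fails to be a neighborhood.

\begin{theorem}\label{thm_fu}
In an admissibly represented Fr\'echet--Urysohn space, a set is symbolically Borel iff it is Borel.
\end{theorem}

The conclusion is immediate on spaces where a name of each point can be chosen in a Borel way. Such a choice need not exist here.

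\begin{example}
Give $\Baire$ the topology whose proper closed sets are the usual compact sets. A sequence with no cluster point in the usual topology converges to every point, and it follows that the space is Fr\'echet--Urysohn. The complements of finite unions of cylinders satisfy \eqref{eq_pseudo}, so the space has an admissible representation \cite{Schroder02}. Membership in any Borel set is constant outside a $\sigma$-compact set. Thus no countable family of Borel sets separates points.
\end{example}

In this section $X$ is an admissibly represented Fr\'echet--Urysohn space and $A\subseteq X$ is symbolically Borel. For a binary word $u$, let $X_u=\nu^{-1}([u])$.

\begin{lemma}\label{lem_diag}
Let $r\in\cantor$ and $E_j\subseteq X_{r\res j}$ for all $j$. If $x\in\cl(\bigcup_jE_j)\setminus\bigcup_j\cl(E_j)$, then $r$ tends to $x$.
\end{lemma}
\begin{proof}
Take a sequence $x_k\to x$ in $\bigcup_jE_j$. It has finitely many terms in each $E_j$, so $\nu(x_k)\to r$. Apply Lemma \ref{lem_tends}.
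\end{proof}

\begin{lemma}\label{lem_zero_one}
Every closed set $C\subseteq X$ has a countable family of proper closed subsets such that $\cf_A$ is constant on the part of $C$ that they do not cover.
\end{lemma}
\begin{proof}
Call a subset of $C$ \emph{small} if it is covered by countably many proper closed subsets of $C$. Density will be relative to $C$, so a set that is not small is dense.

If $C$ is small, there is nothing to prove. If $C=\cl\{x\}$ for some $x$, the result follows from Theorem \ref{thm_stable}, because sequential neighborhoods are neighborhoods. Assume that neither case holds. Let $Q$ be the set of all $r$ that tend to every point of $C$. By Lemma \ref{lem_tends}, $Q\cap\nu(C)=\emptyset$.

We claim that $\cl(\nu(Y))$ meets $Q$ for every dense set $Y\subseteq C$. As $C$ is not small, whenever a union of two sets is dense, one of them is dense. So there is $r\in\cl(\nu(Y))$ such that $Y\cap X_{r\res j}$ is dense for all $j$. Let $(x_j)$ be a dense sequence in $C$. For each $j$, choose a sequence in $Y\cap X_{r\res j}$ that converges to $x_j$ and whose image under $\nu$ converges, say to $r_j$.

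If some $r_j$ is in $Q$, the claim holds. Otherwise the $j$th sequence fails to converge to some point of $C$, so it has a subsequence whose set of terms $E_j$ is not dense. We have $x_j\in\cl(E_j)$, so $\bigcup_jE_j$ is dense. By Lemma \ref{lem_diag}, $r$ tends to every point of $C\setminus\bigcup_j\cl(E_j)$. This set is not small, hence dense, so $r\in Q$ by Lemma \ref{lem_tends}. The claim is proved.

By the claim, if $D\subseteq\cantor$ is closed and disjoint from $Q$, then $C\cap\nu^{-1}(D)$ is not dense. Hence $C\setminus\nu^{-1}(G)$ is small for every $G_\delta$-set $G\supseteq Q$.

Suppose that neither $C\setminus A$ nor $C\cap A$ is small. From each of them, remove those of its intersections with the sets $X_u$ that are small. We get non-small sets $Y_0\subseteq C\setminus A$ and $Y_1\subseteq C\cap A$ such that every non-empty $Y_i\cap X_u$ is non-small. Choose $q_i\in Q\cap\cl(\nu(Y_i))$, and apply Lemma \ref{lem_hide} to the function $f$ of Lemma \ref{lem_code}.

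The set $Y_i\cap\nu^{-1}(V)$ is not small, so it contains a point $y_i$ with $\nu(y_i)\in G$. The compact set given by Lemma \ref{lem_hide} for $\nu(y_i)$ codes $y_i$. Therefore $\cf_A(y_0)=f(K_0)=\cf_A(y_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fu}]
For binary words $u,v$, let
\[
L(u,v)=\bigcap\{\cl(E):E\subseteq X_u\text{ and }\cl(E)\cap X_v\neq\emptyset\},
\]
an empty intersection being $X$. Choose a countable family $\C$ of closed sets containing $X$ and all the sets $L(u,v)$. We also require that, with each $C$, it contains the sets $\cl(C\cap X_u)$ and the proper closed subsets of $C$ given by Lemma \ref{lem_zero_one}.

For $C\in\C$, let $M_C$ be the set of points $x$ such that $C$ is the least member of $\C$ containing $x$. It is a Borel set, and $\cf_A$ is constant on it. It remains to prove that $A\cap X'$ is Borel, where $X'=X\setminus\bigcup_{C\in\C}M_C$.

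Let $\pi:X\to2^\C$ be the Borel map recording which members of $\C$ contain a point. We show that
\begin{equation}\label{eq_pi}
x\in X'\text{ and }\pi(y_k)\to\pi(x)\quad\text{imply}\quad y_k\to x.
\end{equation}
By passing to subsequences, it is enough to assume that $\nu(y_k)\to r$ and to prove that $r$ tends to $x$.

Fix $j$ and put $u=r\res j$, $v=\nu(x)\res j$. Let $C\in\C$ contain $x$. Almost all $y_k$ belong to $C\cap X_u$. The closure of this set is in $\C$, so it contains $x$. As $x\in X_v$, we get
\[
L(u,v)\subseteq\cl(C\cap X_u)\subseteq C.
\]
There is no least member of $\C$ containing $x$, so $x\notin L(u,v)$. Hence there is a set $E_j\subseteq X_u$ whose closure misses $x$ and contains a point $z_j\in X_v$. Now $\nu(z_j)\to\nu(x)$, so $z_j\to x$, and $x\in\cl(\bigcup_jE_j)$. Lemma \ref{lem_diag} gives \eqref{eq_pi}.

By \eqref{eq_pi} and the $T_0$ axiom, $\pi$ is injective on $X'$, and its inverse $\pi(X')\to X$ is continuous. By admissibility, $\pi(A\cap X')=B\cap\pi(X')$ for some Borel set $B\subseteq2^\C$. So $A\cap X'=X'\cap\pi^{-1}(B)$ is Borel.
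\end{proof}

\section{Spaces of open sets}\label{sec_open}

We come to the main theorem. It answers the second question of \cite{Hoyrup17}.

\begin{theorem}\label{thm_main}
Let $X$ be a Polish space, or more generally an analytic metrizable space. A subset of $\O(X)$ is symbolically Borel iff it is Effros Borel and stable.
\end{theorem}

The difficulty in the converse direction is that the relation $B_i\subseteq O$ is in general not Borel in a name of $O$. We get around it by removing generic points from $O$. This makes the relation Borel, and a stable set does not notice the change.

\subsection{Removing generic points}

\begin{lemma}\label{lem_generic}
Let $X$ be separable and metrizable and let $O\in\O(X)$. Let $(Z_j)_{j\in J}$, $J\subseteq\N$, be closed copies of $\Baire$ in $X$. Assume that each point of $O$ has a neighborhood meeting $Z_j$ for only finitely many $j$. For $g\in\prod_jZ_j$, consider the open set
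\[
O^g=O\setminus\{g_j:j\in J\}.
\]
\begin{enumerate}
\item If $W$ is a sequential neighborhood of $O$, then $\{g:O^g\notin W\}$ is nowhere dense.
\item If $A$ is stable, then $\cf_A(O^g)=\cf_A(O)$ for comeager many $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\{g:O^g\notin W\}$ is dense in a non-empty basic open set $\prod_jV_j$. Each $V_j$ contains a sequence $(V_{j,k})_{k\in\N}$ of non-empty open subsets of $Z_j$ that is locally finite in $Z_j$: take the immediate subcylinders of a cylinder. As $Z_j$ is closed, this sequence is locally finite in $X$. For each $k$, choose $g^k$ such that $O^{g^k}\notin W$ and $g^k_j\in V_{j,k}$ for all $j\in J$ with $j\leq k$.

Every $x\in O$ has a neighborhood contained in $O$ that meets $Z_j$ for only finitely many $j$. After shrinking, it meets only finitely many of the sets $V_{j,k}$. It is then contained in $O^{g^k}$ for all large $k$. So $O^{g^k}\to O$, which contradicts the assumption on $W$.

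Item 2 follows from item 1, because $O^g\in\cl\{O\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $A$ be symbolically Borel. It is stable by Theorem \ref{thm_stable}. Send $O$ to the name whose $i$th entry is $i$ if $B_i\subseteq O$, and is an index of $\emptyset$ otherwise. This map is Effros measurable, so $A$ is Effros Borel.

Conversely, let $A$ be Effros Borel and stable. Fix a compatible metric on $X$. For each $m$, choose a countable locally finite cover of $X$ by closed sets of diameter at most $2^{-m}$. List the members of all these covers as $D_j$, and let $m(j)$ be the number of the cover from which $D_j$ comes. Let $J$ be the set of $j$ such that $D_j$ is not $\sigma$-compact. For $j\in J$, Hurewicz's theorem gives a closed copy $Z_j\subseteq D_j$ of $\Baire$. Let $Z=\prod_{j\in J}Z_j$, which is a Polish space.

Say that $j$ is \emph{active} for $p\in\Baire$ if
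\[
D_j\nsubseteq B_{p(0)}\cup\cdots\cup B_{p(m(j))}.
\]
For fixed $j$, this is a clopen condition on $p$. The active sets $D_j$ are locally finite at every $x\in\delta(p)$. Indeed, suppose that the ball of radius $2\epsilon$ around $x$ lies in $B_{p(n)}$. Then the ball of radius $\epsilon$ meets no active $D_j$ with $m(j)\geq n$ and $2^{-m(j)}<\epsilon$, and the other sets $D_j$ come from finitely many locally finite covers.

For $g\in Z$, define the open set
\[
\Phi(p,g)=\delta(p)\setminus\{g_j:j\in J\text{ is active for }p\}.
\]
We claim that $B_i\nsubseteq\Phi(p,g)$ iff one of the following holds:
\begin{itemize}
\item $g_j\in B_i$ for some active $j\in J$;
\item $D_j\subseteq B_i$ and $D_j\nsubseteq\delta(p)$ for some $j\notin J$.
\end{itemize}
Each condition is clearly sufficient. Conversely, let $x\in B_i\setminus\Phi(p,g)$. If $x\in\delta(p)$, then the first condition holds. Otherwise choose $j$ with $x\in D_j\subseteq B_i$. This $j$ is active. So the first condition holds if $j\in J$, and the second one holds if $j\notin J$.

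The first condition is open in $(p,g)$. The second is $\SSigma^0_2$, because the sets $D_j$ involved are $\sigma$-compact. Hence $\Phi^{-1}(\up B_i)$ is Borel for every $i$, and so is $\Phi^{-1}(A)$.

Apply Lemma \ref{lem_generic} to $\delta(p)$ and the active $j\in J$. It gives
\[
\delta(p)\in A\iff\{g\in Z:\Phi(p,g)\in A\}\text{ is non-meager}.
\]
By Montgomery's theorem, $\delta^{-1}(A)$ is Borel.
\end{proof}

For instance, the singleton $\{\Baire\}\subseteq\O(\Baire)$ is used in \cite{Hoyrup17} to show that the $\sigma$-algebra of \cite{NorbergV97} is too large. It is Effros Borel, but it is not stable, since it notices the removal of one generic point.

\subsection{The levels of the hierarchy}\label{sec_levels}

Let $\Pol$ be the set $\O(\Baire)$ with the topology generated by the sets $\up[\sigma]$ and their complements. The map $O\mapsto T_O$ identifies $\Pol$ with the Polish space of pruned trees, and the Borel subsets of $\Pol$ are the Effros Borel sets.

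A name in $\Pol$ tells exactly which cylinders are contained in $O$, which is a $\PPi^1_1$-complete question about an ordinary name. For stable sets, this extra information does not lower the complexity at all.

\begin{theorem}\label{thm_levels}
Let $1\leq\alpha<\omega_1$. A set $A\subseteq\O(\Baire)$ belongs to $[\SSigma^0_\alpha]$ iff it is stable and is $\SSigma^0_\alpha$ in $\Pol$. The same holds for the effective classes $\Sigma^0_n$, $1\leq n<\omega$.
\end{theorem}
\begin{proof}
If $A\in[\SSigma^0_\alpha]$, then it is stable by Theorem \ref{thm_stable}, and it is $\SSigma^0_\alpha$ in $\Pol$ because $T_O$ is a name of $O$.

For the converse, let $Z=\prod_{\sigma\in\N^{<\N}}[\sigma]$. For $T\in\Tr$ and $g\in Z$, let $T^g$ be the set of finite prefixes of the points $g_\sigma$, $\sigma\in T$. This is a pruned tree containing $T$. A word $\tau$ is in $T^g$ iff $\tau$ is a prefix of $g_\sigma$ for some prefix $\sigma\in T$ of $\tau$. So the map $(T,g)\mapsto T^g$ is computable.

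The cylinders $[\sigma]$, $\sigma\in T$, are locally finite at each point of $\delta(T)$. Therefore
\[
\delta(T^g)=\delta(T)\setminus\{g_\sigma:\sigma\in T\},
\]
and Lemma \ref{lem_generic} applies. For every stable set $A$ and every $T$,
\begin{equation}\label{eq_generic}
\cf_A(\delta(T^g))=\cf_A(\delta(T))\quad\text{for comeager many }g.
\end{equation}
If $A$ is $\SSigma^0_\alpha$ in $\Pol$, then $\{(T,g):\delta(T^g)\in A\}$ is $\SSigma^0_\alpha$. By \eqref{eq_generic} and Montgomery's theorem, so is $\delta^{-1}(A)$.

The effective statement has the same proof, since Montgomery's theorem is effective at the finite levels. Indeed, a countable union is non-meager in a basic open set $U$ iff one of its terms is, and the complement of a Borel set $E$ is non-meager in $U$ iff $E$ is meager in some non-empty basic open subset of $U$.
\end{proof}

\subsection{The second level}

At the second level, the description can be given entirely in terms of convergent sequences of $\O(\Baire)$. This answers the first question of \cite{Hoyrup17}.

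Say that $O$ is the \defin{Kuratowski limit} of $(O_k)$ if $O$ is the greatest limit of every subsequence of $(O_k)$. This is the classical Kuratowski convergence of the complements.

\begin{theorem}\label{thm_sigma2}
A set $A\subseteq\O(\Baire)$ belongs to $[\SSigma^0_2]$ iff it satisfies the following two conditions.
\begin{itemize}
\item[(a)] If $O_k\to O\in A$ and $O_k\subseteq O$ for all $k$, then $O_k\in A$ for almost all $k$.
\item[(b)] $A$ is a countable union of sets $A_n$ such that every Kuratowski limit of a sequence in $A_n$ belongs to $A$.
\end{itemize}
\end{theorem}

In (b), the limit is only required to be in $A$, and it may leave $A_n$.

\begin{lemma}\label{lem_kur}
Let $E\subseteq\O(\Baire)$ and let $C$ be the closure of $\{T_O:O\in E\}$ in $\Tr$. The Kuratowski limits of sequences in $E$ are exactly the sets $\delta(T)$, $T\in C$.
\end{lemma}
\begin{proof}
Suppose that $T_{O_k}\to T$. Then $O_k\to\delta(T)$ by continuity of $\delta$. If a subsequence converges to $O'$ and $x\in O'$, then some cylinder $[\sigma]\ni x$ is contained in infinitely many $O_k$. So $\sigma\notin T$ and $x\in\delta(T)$. Thus $\delta(T)$ is the Kuratowski limit of $(O_k)$. The converse follows by extracting a subsequence along which $T_{O_k}$ converges.
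\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sigma2}]
Suppose that $\delta^{-1}(A)=\bigcup_nC_n$ with $C_n$ closed. By Lemma \ref{lem_kur}, the sets $A_n=\{O:T_O\in C_n\}$ satisfy (b).

If (a) fails, we may assume that no $O_k$ belongs to $A$. Define $h:\cantor\to\O(\Baire)$ as follows. If $z$ has infinitely many ones, let $h(z)=O$. Otherwise let $h(z)=O_k$, where $k$ is least such that $z$ vanishes from position $k$ on.

The map $h$ is continuous. Indeed, an open set $\U$ containing $h(z)$ contains $O$, hence all $O_k$ beyond some $k_0$. Every $z'\neq z$ close enough to $z$ has a one beyond position $k_0$, so $h(z')\in\U$. But $h^{-1}(A)$ is the set of sequences with infinitely many ones, which is not $\SSigma^0_2$. This contradicts admissibility.

Conversely, assume (a) and (b), and let $C_n$ be the closure of $\{T_O:O\in A_n\}$. We prove that
\begin{equation}\label{eq_sigma2}
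\delta(T)\in A\iff T\cup e\in C_n\text{ for some }n\text{ and some finite tree }e.
\end{equation}
The right-hand side is $\SSigma^0_2$. It implies the left-hand side by (b) and Lemma \ref{lem_kur}, because $\delta(T\cup e)=\delta(T)$.

Let $O=\delta(T)\in A$. By (a), the set $A\cup\{O':O'\nsubseteq O\}$ is a sequential neighborhood of $O$. By Lemma \ref{lem_generic}, $\delta(T^g)\in A$ for comeager many $g$. For these $g$ we have $T^g\in\bigcup_nC_n$, since $T^g$ is pruned. By the Baire category theorem, there is $n$ such that $T^g\in C_n$ for all $g$ in a basic open set $\prod_\sigma[u_\sigma]$. Here $u_\sigma$ extends $\sigma$, and equals $\sigma$ with finitely many exceptions.

Let $e$ be the finite tree of prefixes of the exceptional words $u_\sigma$ with $\sigma\in T$. Put $g^k_\sigma=u_\sigma k0^\N$. Then $T^{g^k}\to T\cup e$ as $k\to\infty$, so $T\cup e\in C_n$. This proves \eqref{eq_sigma2}.
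\end{proof}

\section{Parametrizations}\label{sec_param}

The classical definition of Borel sets does more than characterize them: it generates them, and so provides codes. We show that on $\O(\Baire)$ there is no definition of this kind. The open subsets of $\O(\Baire)$ can be parametrized by $\Baire$ (see \cite{deBSS16,Hoyrup17}), so the second level is the first $\SSigma$-level where this can fail.

\subsection{A family of symbolic $\SSigma^0_2$-sets}

For a tree $R$, let $R^{(j)}$ be the tree of concatenations of at most $j$ words of $R$. In particular $R^{(0)}$ only contains the empty word $\varepsilon$. Let
\[
S_n(R)=\{\varepsilon\}\cup\{ms:m\geq n,\ s\in R^{(m-n)}\},
\]
where $ms$ is the letter $m$ followed by the word $s$. Each map $S_n:\Tr\to\Tr$ is continuous.

\begin{lemma}\label{lem_graft}
\begin{enumerate}
\item Every branch of $S_0(R)$ has a tail that is a branch of $R$.
\item If $R$ has a branch, then every word of $S_{n+1}(R)$ extends to a branch of $S_n(R)$.
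\end{enumerate}
\end{lemma}
\begin{proof}
Let $y$ be a branch of $R^{(j)}$, and decompose each of its non-empty prefixes into at most $j$ words of $R$. If the first factors have unbounded length, then $y\in[R]$. Otherwise one first factor occurs infinitely often, and removing it from $y$ leaves a branch of $R^{(j-1)}$. Item 1 follows by induction on $j$.

For item 2, let $y\in[R]$. If $ms\in S_{n+1}(R)$, then $msy\in[S_n(R)]$. The empty word is a prefix of any such branch.
\end{proof}

\begin{proposition}\label{prop_family}
Let $\RR\subseteq\Tr$ be a compact set of trees, each of which has a branch. There is a set $A_\RR\in[\SSigma^0_2]$ such that $\Baire\notin A_\RR$ and $\delta(S_0(R))\in A_\RR$ for all $R\in\RR$.
\end{proposition}
\begin{proof}
Let $B=\{T:\exists n\,\exists R\in\RR,\ S_n(R)\subseteq T\}$. By compactness, $B$ is $\SSigma^0_2$. If $S_n(R)\subseteq T$ and $[T']=[T]$, then $S_{n+1}(R)\subseteq T'$ by Lemma \ref{lem_graft}. So $B=\delta^{-1}(A_\RR)$ for some set $A_\RR$. The set $B$ contains every $S_0(R)$ and does not contain the empty tree.
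\end{proof}

\begin{example}
These sets show that sequential neighborhoods cannot be replaced by neighborhoods in Theorems \ref{thm_stable} and \ref{thm_main}. For $x\in\Baire$, let $R_x$ be the tree of prefixes of the points $k0^{x(k)}1x$, $k\in\N$. Let $\RR$ be the closure of $\{R_x:x\in\Baire\}$.

Every tree $R=\lim_jR_{x_j}$ has a branch. Indeed, if $(x_j(k))_j$ is unbounded for some $k$, then $k0^\N\in[R]$. Otherwise a subsequence of $(x_j)$ converges to some $x$, and $R=R_x$.

The sets $\{O:K\subseteq O\}$, $K$ compact, form a basis of $\O(\Baire)$ \cite{DGL95}. So a $G_\delta$-set containing the point $\Baire$ contains all the open supersets of some $\sigma$-compact set $S$. The tails of elements of $S$ form a $\sigma$-compact set, so some $x$ is not among them. By Lemma \ref{lem_graft}, $S\subseteq\delta(S_0(R_x))$. Hence $A_\RR$ meets every $G_\delta$-set containing $\Baire$, although $\Baire\notin A_\RR$.
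\end{example}

\subsection{No system of codes}

\begin{theorem}\label{thm_codes}
Let $P\subseteq\Baire$ be $\SSigma^1_2$ and let $(A_c)_{c\in P}$ be subsets of $\O(\Baire)$. Assume that there is a $\PPi^1_1$-set $U\subseteq\Baire\times\Tr$ with $U_c=\delta^{-1}(A_c)$ for all $c\in P$. Then some set in $[\SSigma^0_2]$ is different from every $A_c$.
\end{theorem}
\begin{proof}
Suppose not. Let $H\subseteq\cantor$ be $\PPi^1_2$ and not $\SSigma^1_2$. The set of trees having a branch is $\SSigma^1_1$-complete \cite[27.1]{Kechris95}. So there is a continuous map $(z,x)\mapsto R_{z,x}$ from $\cantor\times\cantor$ to $\Tr$ such that $z\in H$ iff $R_{z,x}$ has a branch for every $x$. We claim that
\[
z\in H\iff\exists c\in P\ \big(\emptyset\notin U_c\text{ and }\forall x,\ S_0(R_{z,x})\in U_c\big).
\]
If $z\in H$, apply Proposition \ref{prop_family} to $\RR=\{R_{z,x}:x\in\cantor\}$ and choose $c$ with $A_c=A_\RR$. Conversely, given such a $c$, the trees $\emptyset$ and $S_0(R_{z,x})$ name different open sets. So $S_0(R_{z,x})$ has a branch, and so does $R_{z,x}$ by Lemma \ref{lem_graft}.

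The right-hand side is $\SSigma^1_2$, which contradicts the choice of $H$.
\end{proof}

For instance, take any symbolically Borel subset of $\Baire\times\O(\Baire)$, and generate a $\sigma$-algebra from its sections. The usual codes by labeled well-founded trees satisfy the hypotheses of the theorem, so this $\sigma$-algebra misses a set in $[\SSigma^0_2]$.

\begin{remark}
Stability of an Effros Borel set cannot be expressed by a $\SSigma^1_2$ condition on its Borel code in $\Pol$. Otherwise let $P$ be the set of codes of stable sets. By \eqref{eq_generic}, $\delta(T)$ belongs to the set coded by $c\in P$ iff $\delta(T^g)$ does for comeager many $g$. This relation is $\PPi^1_1$ in $(c,T)$ by \cite[29.22]{Kechris95}, so Theorems \ref{thm_main} and \ref{thm_codes} would contradict each other.
\end{remark}

Recall the Kleene--Kreisel spaces $\KK{1}=\Baire$, $\KK{2}=\N^{\Baire}$ and $\KK{3}=\N^{\KK{2}}$. We use two facts from \cite{SchroderS15}: $\KK{2}$ has an admissible representation with a $\PPi^1_1$ domain, and every non-empty $\SSigma^1_3$-subset of $\Baire$ is a continuous image of $\KK{3}$. A \defin{$Y$-universal set} for $[\Gamma]$ is a subset of $Y\times\O(\Baire)$ in $[\Gamma]$ whose sections are all the subsets of $\O(\Baire)$ in $[\Gamma]$.

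\begin{corollary}\label{cor_universal}
Let $\Gamma$ be $\SSigma^0_\alpha$ or $\PPi^0_\alpha$ with $2\leq\alpha<\omega_1$, or $\SSigma^1_1$, or $\PPi^1_1$. On $\O(\Baire)$, the class $[\Gamma]$ has an $\KK{3}$-universal set, but no $\Baire$-universal set and no $\KK{2}$-universal set.
\end{corollary}
\begin{proof}
By taking complements, we may assume that $\SSigma^0_2\subseteq\Gamma\subseteq\PPi^1_1$. A $\Baire$-universal or $\KK{2}$-universal set would contradict Theorem \ref{thm_codes}, with $P$ the set of names of parameters.

Let $U\subseteq\Baire\times\Tr$ be universal for the $\Gamma$-subsets of $\Tr$. The relation $[T]=[T']$ is $\PPi^1_1$, so the set
\[
I=\{c:\forall T,T',\ ([T]=[T']\text{ and }T\in U_c)\Rightarrow T'\in U_c\}
\]
is $\PPi^1_2$. Take a continuous surjection $h:\KK{3}\to I$. The set $\{(y,\delta(T)):T\in U_{h(y)}\}$ is $\KK{3}$-universal for $[\Gamma]$.
\end{proof}

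\section{Discussion and results}

We have proved the following.
\begin{itemize}
\item Symbolically Borel sets are stable on every admissibly represented space (Theorem \ref{thm_stable}), and are Borel if the space is Fr\'echet--Urysohn (Theorem \ref{thm_fu}).
\item For $X$ analytic and metrizable, the symbolically Borel subsets of $\O(X)$ are the stable Effros Borel sets (Theorem \ref{thm_main}).
\item On $\O(\Baire)$ this holds at each level (Theorem \ref{thm_levels}), and the second level is described by convergent sequences alone (Theorem \ref{thm_sigma2}).
\item From the second level on, the first Kleene--Kreisel space that parametrizes a symbolic Borel class of $\O(\Baire)$ is $\KK{3}$ (Corollary \ref{cor_universal}).
\end{itemize}

Stability is vacuous on $T_1$-spaces, so it cannot give a characterization on all represented spaces. The converse direction of Theorem \ref{thm_main} uses the possibility of removing points from an open set, as well as Hurewicz's theorem. Does that theorem hold for $\O(X)$ when $X$ is quasi-Polish?

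Theorem \ref{thm_fu} concerns the Borel class as a whole. On a Fr\'echet--Urysohn space, how far apart can the symbolic and topological ranks of a Borel set be?

\end{document}
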